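# The Bahri–Coron theorem on irregular perturbations of a domain: blow up analysis and applications

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Dirichlet problem for $-\Delta u=u^{\frac{n+2}{n-2}}$, $n\ge 3$, and prove that the existence theorem of Bahri and Coron is stable under irregular perturbations of the boundary. Let $\Omega$ be any smooth bounded domain with nontrivial $\mathbb Z_2$-homology. Then there is a positive solution on every domain, within a given ball, which contains a large enough compact part of $\Omega$ and meets a fixed outer neighborhood of $\partial\Omega$ in a set of small measure. Nothing is assumed on the boundary or on the topology of the new domain, and no nondegeneracy or compactness is assumed for the solutions on $\Omega$. The proof rests on a blow up analysis for an equation truncated near the boundary.

## 1 Introduction

Let $\Omega$ be a bounded domain (a connected open set) of $\mathbb R^n$, $n\ge3$, let $p=\frac{n+2}{n-2}$, and consider the problem

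$$(P_\Omega)\qquad -\Delta u=u^{p},\quad u>0\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).$$

Its solvability depends on the shape of $\Omega$. There is no solution on a smooth star-shaped domain, by Pohozaev [23], while there is one on an annulus, by Kazdan and Warner [20], and on a domain with a small hole, by Coron [8]. The fundamental existence result is the following.

**Theorem 1.1** (Bahri–Coron [1]) *Problem $(P_\Omega)$ has a solution if $\Omega$ is smooth and*

$$(H)\qquad H_m(\Omega;\mathbb Z_2)\neq0\quad\text{for some } m\ge1 .$$

See Brezis [5] for related questions, and [24] for a recent version on hyperbolic domains. Condition $(H)$ is not necessary. Dancer [9], Ding [14] and Passaseo [22] found contractible domains carrying solutions, by perturbing special domains such as annuli.

Our aim is to decide whether *every* domain covered by Theorem 1.1 keeps a solution when its boundary is perturbed in a way which destroys the smoothness and the topology. To our knowledge this was open, and there are two obstacles.

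The first concerns $\Omega$. The domain perturbation theory of Dancer [10], [11], which is the closest earlier work, continues a compact isolated set of solutions with nontrivial degree or homotopy index. Theorem 1.1 is proved by contradiction and does not produce such a set. Moreover, the solutions of bounded energy are not known to be compact, since blow up is not excluded at configurations where the least eigenvalue of the interaction matrix of Bahri, Li and Rey [2] vanishes.

The second concerns the perturbed domain. The argument of [1] needs Struwe's description [26] of Palais–Smale sequences. Near an irregular boundary this description is lost, because the rescaled domains need not converge to half spaces.

Before stating the results we introduce some notation. From now on $\Omega$ is a smooth bounded domain, $B$ is an open ball and $N$ is an open set with $\overline\Omega\subset N\subseteq B$. We set

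$$d(x)=\operatorname{dist}(x,\partial\Omega)\ \ \text{for }x\in\overline\Omega,\qquad \Omega_t=\{x\in\Omega: d(x)>t\},\qquad \|u\|^2=\int|\nabla u|^2 .$$

Let $2\kappa$ be the first Dirichlet eigenvalue of the concentric ball $2B$, and let $M=\kappa^{\frac1{p-1}}$.

**Definition 1.2** *An open set $\Omega'\subseteq B$ is called an $\varepsilon$-perturbation of $\Omega$ if*

$$\Omega_\varepsilon\subseteq\Omega'\qquad\text{and}\qquad \big|(\Omega'\cap N)\setminus\Omega\big|<\varepsilon .$$

Thus $\Omega'$ is arbitrary in the layer $\Omega\setminus\Omega_\varepsilon$ and in $B\setminus N$. Our main result is the following.

**Theorem 1.3** *Assume $(H)$. There exist $C_0=C_0(\Omega)$ and $\varepsilon=\varepsilon(\Omega,N,B)>0$ such that, for every connected $\varepsilon$-perturbation $\Omega'$ of $\Omega$, problem $(P_{\Omega'})$ has a solution $u\in L^\infty(\Omega')\cap C^\infty(\Omega')$ with*

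$$\|u\|\le C_0,\qquad u\le M\ \text{ in }\Omega'\setminus\Omega,\qquad \sup_{\Omega'\cap\Omega}u>M. \tag{1}$$

The boundary of $\Omega'$ may be fractal, or have cusps, or have infinitely many components. The theorem also applies when sufficiently thin handles are attached to $\Omega$, even if the result is contractible or acyclic. We point out two consequences.

Let $\nu$ be the outer normal of $\Omega$, and let $\tau_0>0$ be such that $(z,s)\mapsto z+s\nu(z)$ is an embedding of $\partial\Omega\times[-2\tau_0,2\tau_0]$. For a continuous function $\beta:\partial\Omega\to(-\tau_0,\tau_0)$ we put

$$\Omega[\beta]=\Omega_{\tau_0}\cup\{z+s\nu(z):z\in\partial\Omega,\ -\tau_0\le s<\beta(z)\}.$$

**Corollary 1.4** *Assume $(H)$. Then $(P_{\Omega[\beta]})$ has a solution for a set of continuous functions $\beta$ which is open and dense in the uniform topology.*

**Corollary 1.5** *Let $\Omega^1,\dots,\Omega^l$ be smooth domains satisfying $(H)$, whose closures have disjoint neighborhoods $N^1,\dots,N^l\subset B$. If $\varepsilon$ is small, then $(P_{\Omega'})$ has at least $l$ solutions on every domain $\Omega'$ which is an $\varepsilon$-perturbation of each $\Omega^i$.*

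The number $\varepsilon$ depends on $\Omega$. In particular, we do not prove Theorem 1.1 for all domains with continuous boundary. Nor do we answer the question of Brezis [5] whether $(H)$ can be replaced by non-contractibility.

Theorem 1.3 is proved by means of a truncation of the type introduced by del Pino and Felmer [13]. For a small $\delta>0$ we write $D=\Omega_\delta$, and we consider

$$-\Delta u=g(x,u)\ \text{ in }\Omega',\quad u\in H^1_0(\Omega'),\qquad g(x,t)=\begin{cases}t_+^p& x\in D,\\ \min\{t_+^p,\kappa t_+\}&x\notin D.\end{cases} \tag{2}$$

A solution of (2) which is at most $M$ outside $D$ solves the original equation. The outcome of our blow up analysis is the following a priori estimate, in which $(H)$ is not needed.

**Theorem 1.6** *For every $C_0>0$ there exists $\delta_0>0$ with the following property. For each $\delta\in(0,\delta_0]$ there is $\varepsilon\in(0,\delta)$ such that, if $\Omega'$ is an $\varepsilon$-perturbation of $\Omega$ and $u$ solves (2) with $\|u\|\le C_0$, then $u\le M$ in $\Omega'\setminus D$.*

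On the other hand, for problem (2) concentration can occur only in $\overline D$. Hence the relevant topology is that of $\Omega$, whatever $\Omega'$ is.

**Theorem 1.7** *Assume $(H)$. There exist $C_0,\overline\delta>0$, depending only on $\Omega$, such that for $\delta<\overline\delta$ and for every open set $\Omega'$ with $\overline D\subset\Omega'\subseteq B$, problem (2) has a nontrivial solution with $\|u\|\le C_0$.*

In Theorem 1.6 the blow up points are located by a Pohozaev-type argument, as in Schoen [25], Li [21] and Bahri–Li–Rey [2]. We apply it only to the part of the solution above a suitable level. In this way clusters of bubbles, and bubbles too small to be seen in the limit, are treated without any pointwise description. The topological induction in Theorem 1.7 is that of Bahri and Coron [1]. We give it in full, since our functional is different from theirs.

The paper is organized as follows. Section 2 contains the blow up analysis for (2). In Section 3 we prove the a priori estimate and then the existence results. The Appendix collects some technical results.

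## 2 Estimates for blow up points

We set $q=p+1$, and we extend functions of $H^1_0(\Omega')$ by zero. By the choice of $\kappa$,

$$\kappa\int u^2\le\tfrac12\|u\|^2\qquad\text{for all }u\in H^1_0(2B). \tag{3}$$

A solution $u$ of (2) is nonnegative. Testing with $\zeta\min\{u/\eta,1\}$, where $0\le\zeta\in C_c^\infty(\mathbb R^n)$, and letting $\eta\to0$, we obtain

$$-\Delta u\le g(x,u)\quad\text{in }\mathbb R^n. \tag{4}$$

By the Brezis–Kato argument [6], $u$ is bounded. Hence it belongs to $W^{2,s}_{loc}(\Omega')$ for all $s<\infty$.

We denote by $\Gamma$ the fundamental solution of $-\Delta$ and by $G$ the Green's function of $\Omega$. We fix $\delta_1>0$ such that $d$ is smooth on $\{d\le\delta_1\}$, and we always take $2\delta<\delta_1$. The first two lemmas concern the smooth domain $\Omega$.

**Lemma 2.1** *Given $C_0$, the following holds for all sufficiently small $\delta$. If $u$ is a nontrivial solution of (2) with $\Omega'=\Omega$ and $\|u\|\le C_0$, then*

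$$u\le \tfrac M2\quad\text{and}\quad \nabla u\cdot\nabla d>0\qquad\text{on }\{d\le2\delta\}.$$

PROOF We first show that there are $\delta_2\in(0,\delta_1)$ and $C>0$, depending only on $\Omega$, such that

$$\sup_{\{d\le\delta_2\}}u\le C\|u\|_{L^1(\Omega)}. \tag{5}$$

We follow de Figueiredo–Lions–Nussbaum [12] and Han [19], checking that the truncation has the right monotonicity.

Fix $x_0\in\partial\Omega$ and a closed ball of radius $\varrho$ which meets $\overline\Omega$ only at $x_0$, and put the origin at its center. Let $y^*=\varrho^2y/|y|^2$. The function $\tilde u(y)=(\varrho/|y|)^{n-2}u(y^*)$ is positive in a domain $\tilde\Omega\subset B_\varrho$ whose closure meets $\partial B_\varrho$ only at $x_0$. It solves $-\Delta\tilde u=\tilde g(y,\tilde u)$, where

$$\tilde g(y,t)=t^p\ \text{ if }d(y^*)>\delta,\qquad \tilde g(y,t)=\min\{t^p,\kappa\varrho^4|y|^{-4}t\}\ \text{ otherwise.}$$

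Choose a ball $W$ centered at $x_0$ and a neighborhood $\mathcal E$ of $-x_0/\varrho$ in the unit sphere such that, in $W\cap\tilde\Omega$, both $d(y^*)$ and $-|y|$ are strictly increasing in every direction $e\in\mathcal E$. Then $\tilde g(\cdot,t)$ is nondecreasing in these directions, for every $\delta$.

After shrinking $\mathcal E$, there is $\lambda_0>0$ such that the caps $\{y\in\tilde\Omega:(y-x_0)\cdot e<\lambda\}$, for $e\in\mathcal E$ and $\lambda\le\lambda_0$, lie in $W\cap\tilde\Omega$ together with their reflections. Let $y^\lambda$ denote the reflected point. The function $z(y)=\tilde u(y^\lambda)-\tilde u(y)$ satisfies $-\Delta z\ge c(y)z$ in the cap, with $c$ bounded. It vanishes on the plane and is positive on the rest of the boundary of the cap. The moving plane method [17], [4] gives $z\ge0$ for $\lambda\le\lambda_0$.

Thus $\tilde u(y)\le\tilde u(y+se)$ for $y$ near $x_0$, $e\in\mathcal E$ and $0<s<\lambda_0/2$. Averaging in $(s,e)$ and covering $\partial\Omega$ by finitely many neighborhoods, we get (5).

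By (5) and elliptic estimates, $|\nabla u|\le C$ on $\{d\le\delta_2/2\}$, with $C=C(\Omega,C_0)$. This gives the first assertion.

For the second, set $A=\int_\Omega d(y)\,g(y,u)\,dy>0$. Since $\int_\Omega G(x,y)\,dx\le Cd(y)$, we have $\|u\|_{L^1}\le CA$. So (5) gives $g(\cdot,u)\le Cu\le CA$ on $\{d\le\delta_2\}$. Let $\rho<\delta_2/2$. We use Lemma 4.2 i) for $|x-y|\ge\rho$, and the bound $|\nabla_xG|\le C|x-y|^{1-n}$ for $|x-y|<\rho$. When $d(x)$ is small in terms of $\rho$, we find

$$\nabla u(x)\cdot\nabla d(x)\ge c_0A-C\rho A .$$

It is now sufficient to fix $\rho<c_0/C$. ∎

Given distinct points $x_1,\dots,x_k\in\Omega$ and numbers $\Lambda_i\ge0$, we consider

$$w=\sum_{i=1}^k\Lambda_iG(\cdot,x_i),\qquad w^i=w-\Lambda_i\Gamma(\cdot-x_i). \tag{6}$$

**Lemma 2.2** *For every integer $k_*$ there exists $\tau>0$ with the following property. Let $k\le k_*$, let the $\Lambda_i\ge0$ be not all zero, and suppose that*

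$$\partial_ew^i(x_i)\le0\qquad\text{whenever } d(x_i)<\delta_1\text{ and } e\cdot\nabla d(x_i)>0. \tag{7}$$

*Then $d(x_i)>\tau$ for all $i$.*

PROOF Otherwise there is a sequence of such configurations, with $k$ fixed, along which all the points converge and one of the limits is some $x_0\in\partial\Omega$. Let $\mathcal I$ be the set of indices $i$ with $x_i\to x_0$, and let $e=\nabla d(x_0)$. Far enough along the sequence, (7) applies to $e$ for all $i\in\mathcal I$. Moreover Lemma 4.2 gives

$$e\cdot\nabla_xG(x_i,x_l)>0\quad(i\in\mathcal I,\ l\notin\mathcal I),\qquad K_e(x_i,x_l)>0\quad(i,l\in\mathcal I).$$

If $\Lambda_i=0$ for all $i\in\mathcal I$, the first inequality contradicts (7). Otherwise, by the symmetry of $G$,

$$\sum_{i\in\mathcal I}\Lambda_i\,\partial_ew^i(x_i)=\frac12\sum_{i,l\in\mathcal I}\Lambda_i\Lambda_lK_e(x_i,x_l)+\sum_{i\in\mathcal I,\ l\notin\mathcal I}\Lambda_i\Lambda_l\;e\cdot\nabla_xG(x_i,x_l)>0,$$

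which again contradicts (7). ∎

In the rest of this section $\delta$ is fixed and $\Omega'_j$ is an $\varepsilon_j$-perturbation of $\Omega$, with $\varepsilon_j\to0$. We let $u_j$ be a nontrivial solution of (2) on $\Omega'_j$ with $\|u_j\|\le C_0$, and we pass to subsequences freely.

We may assume that $u_j^q\,dx$ converges weakly to a measure. Recall that $g(x,t)\le t^p$. By (4) and Moser iteration there is $\epsilon_*=\epsilon_*(n)>0$ such that $\{u_j\}$ is uniformly bounded near every point to which the limit measure gives mass less than $\epsilon_*$. We call the remaining points *blow up points*, and we denote their set by $\Sigma=\{x_1,\dots,x_k\}$. It may be empty.

Clearly $k\le k_*(n,C_0)$, and the supremum of $u_j$ on any neighborhood of $x_i$ tends to infinity. Since $-\Delta u_j\le\kappa u_j$ outside $\overline D$, we have $\Sigma\subset\overline D$. We set

$$a_j=\int_Du_j^p,\qquad w_j=\frac{u_j}{a_j},\qquad \mu_j=\frac{g(\cdot,u_j)}{a_j}.$$

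The numbers $a_j$ are bounded, and they are positive by (3). We may assume $a_j\to a\ge0$.

**Proposition 2.3** *Along a subsequence, $w_j\to w$ in $L^1(\mathbb R^n)\cap C^1_{loc}(\Omega\setminus\Sigma)$, where $w=0$ outside $\Omega$, and $\mu_j$ converges weakly to a measure $\mu$. Set $\Lambda_i=\mu(\{x_i\})$. Then one of the following holds.*

i) *$a>0$, all the $\Lambda_i$ vanish, and $aw$ is a nontrivial solution of (2) on $\Omega$ with $\|aw\|\le C_0$.*

ii) *$a=0$, $\sum_i\Lambda_i=1$, and $w$ is given by (6).*

PROOF Let $\Phi>0$ be a first eigenfunction of $2B$. Testing (4) with $\Phi$ we obtain

$$2\kappa\int u_j\Phi\le\int_Du_j^p\,\Phi+\kappa\int u_j\Phi .$$

Since $\Phi\ge c>0$ on $B$, the functions $w_j$ are bounded in $L^1$, and so are the $\mu_j$. By (4) we have $w_j\le\Gamma*\mu_j$, hence $\{w_j\}$ is bounded in $L^s(B)$ for $s<\frac n{n-2}$.

Locally in $\mathbb R^n\setminus\Sigma$ we have $-\Delta w_j\le Cw_j$, so $\{w_j\}$ is bounded there in $L^\infty_{loc}\cap H^1_{loc}$. On each compact subset of $\Omega$ the equation $-\Delta w_j=\mu_j$ holds for large $j$. The convergence statements follow.

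By Definition 1.2, $w=0$ almost everywhere in $N\setminus\Omega$. Therefore $\hat w=w\,1_{\mathbb R^n\setminus\Omega}$ belongs to $H^1_0(2B)$ and is supported away from $\overline\Omega$. The inequality $-\Delta w\le\kappa w$ holds outside $\overline D$. Testing it with $\hat w$ and using (3), we get $\hat w=0$. Since $w$ is of class $H^1$ near $\partial\Omega$, its trace on $\partial\Omega$ vanishes.

Suppose $a>0$. The functions $u_j^p$ are bounded in $L^{q/p}$, hence equi-integrable. So $g(\cdot,u_j)\to g(\cdot,aw)$ in $L^1$ and $\int_D(aw)^p=a$. Moreover $aw$ is the weak limit of $u_j$ in $H^1$. This proves i).

Suppose $a=0$. Then $\mu_j\le a_j^{p-1}w_j^p\to0$ locally uniformly outside $\Sigma$. Outside $D$ we have $\mu_j\le\kappa w_j$, and these functions are equi-integrable, so $\int_{\mathbb R^n\setminus D}\mu_j\to0$. Since $\int_D\mu_j=1$, we get $\mu=\sum\Lambda_i\delta_{x_i}$ with $\sum\Lambda_i=1$. As $-\Delta w=\mu$ in $\Omega$, we obtain ii). ∎

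In both cases $w^i=w-\Lambda_i\Gamma(\cdot-x_i)$ is of class $C^1$ near $x_i$.

**Lemma 2.4** *In both cases of Proposition 2.3, condition (7) holds at every blow up point.*

PROOF Let $d(x_i)<\delta_1$ and $e\cdot\nabla d(x_i)>0$. Take a ball $B_r=B_r(x_i)$ such that $\overline B_r\subset\Omega\cap\{d<\delta_1\}$, $\overline B_r\cap\Sigma=\{x_i\}$ and $e\cdot\nabla d>0$ on $B_r$. Choose $T>\max_{\partial B_r}w$. If $\Lambda_i=0$, we also require $T>\max_{\overline B_r}w$. Set

$$f_j=\frac1{a_j}\big(g(\cdot,u_j)-g(\cdot,Ta_j)\big)_+\,1_{B_r},\qquad h_j=w_j-\Gamma*f_j .$$

For large $j$, the function $f_j$ is supported in a fixed compact subset of $B_r$. It is not identically zero, because $x_i$ is a blow up point. On $B_r$ we have

$$0\le-\Delta h_j=\mu_j-f_j\le T^pa_j^{p-1}. \tag{8}$$

We claim that

$$f_j\rightharpoonup\Lambda_i\delta_{x_i},\qquad \frac{f_j}{\int f_j}\rightharpoonup\delta_{x_i}. \tag{9}$$

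If $\Lambda_i>0$ then $a=0$, and (9) follows from (8). If $\Lambda_i=0$, the support of $f_j$ shrinks to $x_i$ by the choice of $T$. Since $f_j\le\mu_j$, (9) holds in this case too.

By (9), $h_j\to w^i$ in the sense of distributions. The $h_j$ are bounded in $L^1(B_r)$ and have bounded Laplacians by (8), so the convergence holds in $C^1_{loc}(B_r)$. Since $\nabla\Gamma$ is odd, $\int f_j\,\partial_e(\Gamma*f_j)=0$. Hence Lemma 4.1 gives

$$\int f_j\,\partial_eh_j=\int f_j\,\partial_ew_j\le0 .$$

Dividing by $\int f_j$ and using (9), we obtain $\partial_ew^i(x_i)\le0$. ∎

## 3 Applications

### 3.1 A priori estimates outside $D$

PROOF OF THEOREM 1.6 Let $\tau$ be given by Lemma 2.2 with $k_*=k_*(n,C_0)$. Choose $\delta_0\le\tau$ such that Lemma 2.1 holds for $\delta\le\delta_0$, and fix such a $\delta$. If no $\varepsilon$ has the required property, there is a sequence $\{u_j\}$ as in Section 2 with $\sup_{\Omega'_j\setminus D}u_j>M$.

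No blow up point lies on $\partial D$. In case i) of Proposition 2.3, this follows from Lemma 2.1 and from Lemma 2.4 with $e=\nabla d(x_i)$. In case ii) it follows from Lemmas 2.2 and 2.4.

Hence, for some $r\in(0,\delta)$, the functions $u_j$ are uniformly bounded on the $r$-neighborhood of $\mathbb R^n\setminus D$, and there $-\Delta u_j\le C$. On the same set $aw\le M/2$, by Lemma 2.1 if $a>0$ and trivially if $a=0$. For $x\in\Omega'_j\setminus D$ and $\rho<r$, the mean value inequality gives

$$u_j(x)\le\frac1{|B_\rho|}\int_{B_\rho(x)}u_j+C\rho^2\le\frac M2+\frac{\|u_j-aw\|_{L^1}}{|B_\rho|}+C\rho^2 .$$

Taking first $\rho$ small and then $j$ large, we reach a contradiction. ∎

### 3.2 Palais–Smale sequences of the truncated problem

Let $\overline D\subset\Omega'\subseteq B$. Let $S$ be the best Sobolev constant and let $b=\frac1nS^{n/2}$. On $H^1_0(\Omega')$ we consider

$$I(v)=\frac12\|v\|^2-\int F(x,v),\qquad F(x,t)=\int_0^tg(x,s)\,ds .$$

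For $t>0$ the quotient $g(x,t)/t$ is nondecreasing, and it is strictly increasing if $x\in D$. In particular $2F\le tg$. Together with (3), this gives

$$I(v)-\frac1qI'(v)v\ge\frac1{2n}\|v\|^2,\qquad I(v)\ge\frac14\|v\|^2-\frac1q\int_Dv_+^q . \tag{10}$$

Define

$$\mathcal N=\{u:\|u\|=1,\ u_+\not\equiv0\text{ in }D\},\qquad J(u)=\frac1b\max_{s>0}I(su),\qquad X^c=\{u\in\mathcal N:J(u)<c\}.$$

The maximum is attained at a unique $s(u)$, which depends continuously on $u$. Hence $J\in C^1(\mathcal N)$ and $bJ'(u)=s(u)I'(s(u)u)$, as in the usual Nehari reduction [27].

Since $g(x,t)\le t_+^p$, the Sobolev inequality gives $J\ge1$ and $s(u)\ge c(n)>0$. By (10), $s(u)$ is bounded on the sets $\{J\le c\}$, and these sets are complete. For $u\ge0$ supported in $D$ we have

$$J(u)=\Big(\frac{\|u\|^2}{S\|u\|_{L^q}^2}\Big)^{n/2}. \tag{11}$$

To $u\in\mathcal N$ we associate the probability measure $\mu_u=|\nabla u|^2dx$. On measures on $\overline B$ we use the norm

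$$|\mu|_*=\sup\Big\{\int\zeta\,d\mu:\ |\zeta|\le1,\ \operatorname{Lip}\zeta\le1\Big\},$$

which metrizes the weak convergence of probability measures. We set

$$\mathcal S_k=\Big\{\frac1k\sum_{i=1}^k\delta_{x_i}:x_1,\dots,x_k\in\overline D\Big\},\qquad d_k(u)=\operatorname{dist}(\mu_u,\mathcal S_k),$$

where the points need not be distinct. The function $d_k$ is $2$-Lipschitz on $\mathcal N$.

In this subsection $k_0$ is a positive integer, and we assume that

$$\text{problem (2) has no nontrivial solution with } I\le(k_0+1)b. \tag{12}$$

**Lemma 3.1** *Assume (12). Let $u_j\in\mathcal N$ satisfy $J'(u_j)\to0$ and $J(u_j)\to c\le k_0+1$. Then $c$ is a positive integer $k$, and $d_k(u_j)\to0$.*

PROOF It is enough to argue along a subsequence. The functions $v_j=s(u_j)u_j$ are bounded, and $I'(v_j)\to0$. Their weak limit $v$ solves (2). By Fatou's lemma applied to $\frac12tg-F\ge0$, we have $I(v)\le cb$. So $v=0$ by (12), and $v_j\to0$ in $L^2$. Testing with $\zeta v_j$ we obtain

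$$\int\zeta|\nabla v_j|^2=\int_D\zeta\,(v_j)_+^q+o(1)\qquad\text{for all }\zeta\in C^\infty(\mathbb R^n). \tag{13}$$

We use the profile decomposition of Gérard [16] for bounded sequences in $\mathcal D^{1,2}(\mathbb R^n)$. It states that, along a subsequence,

$$v_j=\sum_{l=1}^L(\lambda_j^l)^{\frac{2-n}2}\,V^l\Big(\frac{\cdot-x_j^l}{\lambda_j^l}\Big)+r_j^L,\qquad \lim_{L\to\infty}\limsup_j\|r_j^L\|_{L^q}=0 .$$

Here the parameters are pairwise asymptotically orthogonal, $V^l$ is the weak limit of the corresponding rescalings of $v_j$, and $\sum_l\|V^l\|^2<\infty$.

Let $V^l\ne0$. Then $\lambda_j^l\to0$, because $v_j\to0$ in $L^2$. By (13), we may assume that $x_j^l$ tends to a point $x^l\in\overline D$. Since $x^l$ is interior to $\Omega'$, the profile solves

$$-\Delta V^l=1_E\,(V^l)_+^p\quad\text{in }\mathbb R^n,$$

where $E$, the limit of the rescalings of $D$, is empty, a half space, or $\mathbb R^n$. The first case is impossible, and in the other two $V^l>0$.

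If $E$ is a half space with normal $e$, we multiply the equation by $\partial_eV^l$ times a cut-off function and integrate. In the limit we find $\int_{\partial E}(V^l)^q=0$, which is false. Hence $E=\mathbb R^n$.

By Caffarelli–Gidas–Spruck [7], every positive solution of $-\Delta V=V^p$ in $\mathbb R^n$ is a standard bubble, so $\int(V^l)^q=S^{n/2}$. Therefore there is a finite number $k$ of nonzero profiles, and

$$1_D(v_j)_+^q\,dx\rightharpoonup S^{n/2}\sum_{l=1}^k\delta_{x^l}.$$

By (13), $|\nabla v_j|^2dx$ has the same limit. Thus $c=k\ge1$ and $d_k(u_j)\to0$. ∎

In particular, the inclusion $X^c\subset X^{c'}$ is a homotopy equivalence whenever $c'\le k_0+1$ and $[c,c']$ contains no integer. At the integer levels we have the following.

**Lemma 3.2** *Assume (12), and let $1\le k\le k_0$ and $\eta>0$. For all sufficiently small $\sigma\in(0,\frac18)$ there is a deformation $\Theta_s$, $s\in[0,1]$, of $X^{k+1/2}$, with $\Theta_0=\mathrm{id}$ and along which $J$ does not increase, such that*

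i) *$\Theta_su=u$ if $J(u)\le k+\sigma$ and $d_k(u)\le\eta$;*

ii) *$\Theta_1(X^{k+1/2})\subset X^{k-\sigma}\cup\{d_k<4\eta\}$.*

PROOF By Lemma 3.1 there is $\gamma>0$ such that $\|J'\|\ge\gamma$ on $\{|J-k|\le\frac12,\ d_k\ge\eta\}$. Let $\sigma\le\gamma\eta/12$. By the same lemma, $\|J'\|$ is bounded below on $\{k+\sigma\le J\le k+\frac12\}$. So we may first retract $X^{k+1/2}$ onto $\{J\le k+\sigma\}$ along a pseudo-gradient flow.

Next take a locally Lipschitz tangent field $Z$ with $\|Z\|\le1$ and $J'Z\le0$. We require that $Z=0$ on $\{d_k\le\eta\}$, and that $J'Z\le-\gamma/2$ on $\{d_k\ge2\eta,\ |J-k|\le\frac14\}$. We follow its flow for the time $\eta/2$, during which $d_k$ changes by at most $\eta$.

A point with $d_k<3\eta$ ends in $\{d_k<4\eta\}$. For any other point, either $J$ falls below $k-\frac14$, or it decreases by at least $\gamma\eta/4\ge3\sigma$. In both cases the point ends in $X^{k-\sigma}$. ∎

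### 3.3 Existence for the truncated problem

Homology and cohomology are taken with coefficients in $\mathbb Z_2$. Let $\mathbb G$ be a countable CW model of the Eilenberg–MacLane space $K(\mathbb Z_2,m)$ which is a topological abelian group, and let $\iota\in H^m(\mathbb G)$ be its fundamental class. For any two maps $\xi,\xi'$ of a space into $\mathbb G$ we have $(\xi+\xi')^*\iota=\xi^*\iota+\xi'^*\iota$.

By Thom [28], every mod 2 homology class is the image of the fundamental class of a closed smooth manifold. So $(H)$ provides a closed connected $m$-manifold $V$ and continuous maps

$$h:V\to\Omega,\qquad\xi:\Omega\to\mathbb G,\qquad\text{with }\ \langle(\xi\circ h)^*\iota,[V]\rangle=1. \tag{14}$$

Let $\Delta^{k-1}=\{t\in[0,1]^k:\sum t_i=1\}$. Let $E_k$ be the quotient of $V^k\times\Delta^{k-1}$ by the symmetric group, acting on both factors. Denote by $A_k$ (respectively $A_k'$) the subset where at least one (respectively at least two) of the weights $t_i$ vanish.

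The fixed set of a nontrivial permutation has codimension at least $m+1\ge2$. Hence a sufficiently fine equivariant triangulation makes $E_k$ a mod 2 pseudomanifold with boundary $A_k$. The sum of its top simplices defines a class

$$z_k\in H_{km+k-1}(E_k,A_k).$$

We define $\xi_k:E_k\to\mathbb G$ by $\xi_k[y,t]=\sum_i\xi(h(y_i))$, and we set $\omega_k=\xi_k^*\iota$.

For $k\ge2$, let $\pi:V\times E_{k-1}\to E_{k-1}$ be the projection. Let

$$\jmath:(V\times E_{k-1},V\times A_{k-1})\to(A_k,A_k')$$

be the map which adds a point with weight zero.

**Lemma 3.3** *Let $k\ge2$, and let $\partial$ be the boundary operator of the triple $(E_k,A_k,A_k')$. Then $\partial(z_k\cap\omega_k)=\jmath_*\alpha$ for a class $\alpha$ with $\pi_*\alpha=z_{k-1}$.*

PROOF The map $\jmath$ is a homeomorphism over $A_k\setminus A_k'$. The classes $\partial z_k$ and $\jmath_*([V]\times z_{k-1})$ have top dimension, and both have local degree one at generic points. So they coincide. By naturality of the cap product we can take $\alpha=([V]\times z_{k-1})\cap\jmath^*\omega_k$. Now

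$$\jmath^*\omega_k=(\xi\circ h)^*\iota\times1+1\times\omega_{k-1}.$$

The first summand contributes $z_{k-1}$ to $\pi_*\alpha$, by (14). The second contributes $\pi_*([V]\times z_{k-1})\cap\omega_{k-1}$, which is zero because $m\ge1$. ∎

PROOF OF THEOREM 1.7 Let $K=h(V)$ and $2r_0=\operatorname{dist}(K,\partial\Omega)$, and set $\overline\delta=\min\{r_0,\delta_1/2\}$. Let $k_0$ be given by Lemma 4.3 iii). These numbers depend only on $\Omega$. By (10), it is enough to show that (12) is false, since we can then take $C_0^2=2n(k_0+1)b$. So assume (12).

For $k\le k_0$, the map $\frac1k\sum\delta_{x_i}\mapsto\sum\xi(x_i)$ is continuous on the compact set $\mathcal S_k$. Its image lies in a finite subcomplex of $\mathbb G$, which is an absolute neighborhood retract. Hence, for some $\eta>0$, it extends to a continuous map $\chi_k$ on the $4\eta$-neighborhood of $\mathcal S_k$.

With the test functions $\Psi$ of Subsection 4.3, define

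$$f_k:E_k\to\mathcal N,\qquad f_k[y,t]=\Psi(h(y_1),\dots,h(y_k);t).$$

Note that $f_k\circ\jmath=f_{k-1}\circ\pi$. We fix $\sigma$ small, and then the parameter $R$ of $\Psi$ large, so that Lemmas 3.2 and 4.3 hold and $J\circ f_k\le k+\sigma$, for all $k\le k_0$. Then $f_k(A_k)\subset X^{k-1/2}$ and $f_k(A_k')\subset X^{k-3/2}$. We claim that, for $1\le k\le k_0$,

$$(f_k)_*z_k\ne0\quad\text{in }H_*(X^{k+1/2},X^{k-1/2}). \tag{15}$$

Suppose not, and let $k$ be the least index for which (15) fails. Set

$$X'=X^{k-\sigma},\qquad\mathcal V=X^{k+1/2}\cap\{d_k<4\eta\},\qquad Y=X'\cup\mathcal V .$$

By Lemma 3.2, $\Theta_1$ maps the pair $(X^{k+1/2},X^{k-1/2})$ into $(Y,X')$. By Lemma 4.3 ii), each point of $f_k(E_k)$ either lies in $X'$ or is fixed by $\Theta$. So $\Theta_1\circ f_k$ and $f_k$ are homotopic as maps $(E_k,A_k)\to(Y,X')$. Therefore

$$(f_k)_*z_k=0\quad\text{in }H_*(Y,X').$$

Let $\omega\in H^m(\mathcal V)$ be the pull-back of $\iota$ by $u\mapsto\chi_k(\mu_u)$. Through the excision isomorphism $H_*(Y,X')\cong H_*(\mathcal V,\mathcal V\cap X')$, the cap product with $\omega$ acts on $H_*(Y,X')$.

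The open sets $O=\{J\circ f_k>k-2\sigma\}$ and $O'=f_k^{-1}(X')$ cover $E_k$, and $A_k\subset O'$. By Lemma 4.3 ii), for $[y,t]\in O$ the measure $\mu_{f_k[y,t]}$ is within distance $\eta$ of $\frac1k\sum\delta_{h(y_i)}$. Hence $f_k(O)\subset\mathcal V$. Applying $\chi_k$ to the segment joining these two measures, we see that $f_k^*\omega=\omega_k$ on $O$.

We now use the excision $H_*(E_k,O')\cong H_*(O,O\cap O')$ and the naturality of the cap product. They give

$$(f_k)_*(z_k\cap\omega_k)=\big((f_k)_*z_k\big)\cap\omega=0\quad\text{in }H_*(Y,X'). \tag{16}$$

If $k=1$, then $X'=\emptyset$. By (14), the left hand side of (16) is the class of a point in $H_0(Y)$, which is not zero.

If $k\ge2$, we apply to (16) the boundary operator of the triple $(Y,X',X^{k-3/2})$. By Lemma 3.3 and the identity $f_k\circ\jmath=f_{k-1}\circ\pi$, we get

$$(f_{k-1})_*z_{k-1}=0\quad\text{in }H_*(X^{k-\sigma},X^{k-3/2})\cong H_*(X^{k-1/2},X^{k-3/2}).$$

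This contradicts the minimality of $k$, so (15) is proved.

Finally, by Lemma 4.3 iii), the compact set $f_{k_0}(E_{k_0})$ lies in $X^c$ for some $c\in(k_0-\frac12,k_0)$. Since $H_*(X^c,X^{k_0-1/2})=0$, this contradicts (15) for $k=k_0$. ∎

### 3.4 Existence and multiplicity on the perturbed domains

PROOF OF THEOREM 1.3 Take $C_0$ and $\overline\delta$ from Theorem 1.7, and $\delta_0$ from Theorem 1.6. Fix $\delta<\min\{\overline\delta,\delta_0\}$, and let $\varepsilon<\delta$ be given by Theorem 1.6.

An $\varepsilon$-perturbation $\Omega'$ contains $\overline D$. So (2) has a nontrivial solution $u$ on $\Omega'$ with $\|u\|\le C_0$, and $u\le M$ outside $D$. Hence $g(x,u)=u^p$ everywhere. As $\Omega'$ is connected, $u$ is positive, and therefore smooth.

If we had $u\le M$ also in $D$, then $\|u\|^2=\int u^q\le\kappa\int u^2$, contradicting (3). This proves (1). ∎

PROOF OF COROLLARY 1.4 Take for $N=B$ a large ball. If $\beta$ is smooth, then $\Omega[\beta]$ is a smooth domain diffeomorphic to $\Omega$, so it satisfies $(H)$. If $\beta'$ is continuous and uniformly close enough to $\beta$, then $\Omega[\beta']$ is a connected $\varepsilon$-perturbation of $\Omega[\beta]$. The conclusion follows from Theorem 1.3 and the density of smooth functions. ∎

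PROOF OF COROLLARY 1.5 Apply Theorem 1.3 to each $\Omega^i$. The $l$ solutions obtained are distinct by (1). ∎

## 4 Appendix

### 4.1 A Pohozaev-type inequality

**Lemma 4.1** *Let $B_r$ be a ball with $\overline B_r\subset\Omega\cap\{d<\delta_1\}$, and let $e\cdot\nabla d\ge0$ on $B_r$. Let $t>0$, and let $u\in C^1(\overline B_r)$ satisfy $u<t$ on $\partial B_r$. Then*

$$\int_{B_r}\big(g(x,u)-g(x,t)\big)_+\,\partial_eu\,dx\le0 .$$

PROOF Let $g_1(s)=s_+^p$ and $g_2(s)=\min\{s_+^p,\kappa s_+\}$, and set

$$F_l(s)=\int_0^s\big(g_l(s')-g_l(t)\big)_+\,ds',\qquad l=1,2.$$

The functions $g_1$, $g_2$ and $g_1-g_2$ are nondecreasing, so $F_1\ge F_2$. Both $F_1(u)$ and $F_2(u)$ belong to $C^1_c(B_r)$, and the outer normal of $D$ is $-\nabla d$. Hence the integral equals

$$\int_{B_r}\partial_eF_2(u)+\int_{B_r\cap D}\partial_e(F_1-F_2)(u)=-\int_{B_r\cap\partial D}(F_1-F_2)(u)\;e\cdot\nabla d\le0 .\qquad∎$$

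### 4.2 Some properties of the Green's function

For a unit vector $e$ we set

$$K_e(x,y)=e\cdot(\nabla_x+\nabla_y)G(x,y).$$

The singular part of $G$ does not contribute to this expression, so $K_e$ is smooth on $\Omega\times\Omega$.

**Lemma 4.2** i) *There exists $c_0>0$ with the following property. For every $\rho>0$ there is $\tau>0$ such that*

$$e\cdot\nabla_xG(x,y)\ge c_0\,d(y)\qquad\text{if }\ d(x)\le\tau,\quad|e-\nabla d(x)|\le\tau,\quad|x-y|\ge\rho .$$

ii) *Let $x_0\in\partial\Omega$ and $e=\nabla d(x_0)$. Then $K_e(x,y)>0$ for all $x,y\in\Omega$ sufficiently close to $x_0$.*

PROOF For $z\in\partial\Omega$ we have $\nabla_xG(z,y)=P(y,z)\nabla d(z)$, where $P$ is the Poisson kernel. On a smooth domain it satisfies the classical bounds

$$c\,\frac{d(y)}{|y-z|^n}\le P(y,z)\le C\,\frac{d(y)}{|y-z|^n}. \tag{17}$$

In particular $P(y,z)\ge2c_0d(y)$ for some $c_0>0$. Away from the diagonal, $\nabla_xG$ is smooth on $\overline\Omega\times\overline\Omega$ and vanishes for $y\in\partial\Omega$. So $\nabla_xG(x,y)/d(y)$ is uniformly continuous on $\{|x-y|\ge\rho\}$, and i) follows.

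The function $K_e(\cdot,y)$ is harmonic in $\Omega$, with boundary values $P(y,z)\,e\cdot\nabla d(z)$. This gives Hadamard's formula

$$K_e(x,y)=\int_{\partial\Omega}P(x,z)P(y,z)\;e\cdot\nabla d(z)\,dz$$

(see [18] for a related use in convex domains). Fix $r>0$ such that $e\cdot\nabla d\ge\frac12$ on $\partial\Omega\cap B_r(x_0)$, and let $x,y\in B_\rho(x_0)$ with $\rho<r/2$. We discard the positive contribution of $B_r(x_0)\setminus B_\rho(x_0)$ and apply (17) on the rest. We obtain

$$K_e(x,y)\ge d(x)d(y)\,\big(c\rho^{-n-1}-C(r)\big),$$

which is positive for small $\rho$. ∎

### 4.3 Energy of the test functions

Let $U(x)=c_n(1+|x|^2)^{\frac{2-n}2}$ be the standard bubble, so that $-\Delta U=U^p$ and $\|U\|^2=\int U^q=S^{n/2}$. For $R$ large let $\psi=(U-U_R)_+$, where $U_R$ is the value of $U$ on $\partial B_R$.

Let $K\subset\Omega$ be compact, let $2r_0=\operatorname{dist}(K,\partial\Omega)$, and let $\delta<r_0$. For $x\in K$ the function $\psi_x=\psi\big(R(\cdot-x)/r_0\big)$ is supported in $D$. For $x_1,\dots,x_k\in K$ and $t\in\Delta^{k-1}$ we set

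$$\Psi(x_1,\dots,x_k;t)=\frac v{\|v\|},\qquad v=\Big(\sum_{i=1}^kt_i\,\psi_{x_i}^2\Big)^{1/2}.$$

The next lemma plays the role of the energy estimates in [1]. Adding the squares of the bubbles lets us use the convexity of $\varrho\mapsto\int|\nabla\sqrt\varrho|^2$, see [3].

**Lemma 4.3** i) *If at most $l$ of the weights are nonzero, then $J(\Psi)\le l\,(1+CR^{2-n})$.*

ii) *Given $k$ and $\eta>0$, there are $\overline\sigma,\overline R>0$ such that, for $\sigma\le\overline\sigma$ and $R\ge\overline R$,*

$$J(\Psi)>k-2\sigma\quad\Longrightarrow\quad\Big|\mu_\Psi-\frac1k\sum_{i=1}^k\delta_{x_i}\Big|_*<\eta .$$

iii) *There is $k_0=k_0(n,K,r_0)$ such that, for all large $R$, $J(\Psi)<k_0$ on $K^{k_0}\times\Delta^{k_0-1}$.*

PROOF We use (11) to define $J$ on all nonzero nonnegative functions of $\mathcal D^{1,2}(\mathbb R^n)$. It is invariant under translations, dilations and multiplication by positive constants. We have $\|\psi\|\le\|U\|$ and $\int\psi^q\ge\int U^q-qU_R\int U^p$. Hence

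$$J(\psi)\le1+C_1R^{2-n}.$$

By the Cauchy–Schwarz inequality, $|\nabla v|^2\le\sum t_i|\nabla\psi_{x_i}|^2$ pointwise. Let $\theta\le1$ be the ratio of the integrals of the two sides. Since $v^q\ge\sum t_i^{q/2}\psi_{x_i}^q$, we get

$$J(\Psi)\le\theta^{n/2}\Big(\sum_it_i^{q/2}\Big)^{-\frac{n-2}2}J(\psi). \tag{18}$$

If $l$ weights are nonzero, the middle factor is at most $l$, with equality only when these weights are equal. This proves i).

If $J(\Psi)>k-2\sigma$, with $\sigma$ small and $R$ large, then (18) forces $\theta$ to be close to $1$ and every $t_i$ to be close to $1/k$. The distance in total variation between $\mu_\Psi$ and $\sum t_i\|\psi_{x_i}\|^{-2}|\nabla\psi_{x_i}|^2dx$ is at most $2(1-\theta)$. Moreover $\|\psi_x\|^{-2}|\nabla\psi_x|^2dx\to\delta_x$ as $R\to\infty$, uniformly in $x$. This proves ii).

For iii), let $I_0(u)=\frac12\|u\|^2-\frac1q\int u^q$, so that $bJ(u)=\max_sI_0(su)$, and let $b_R=bJ(\psi)$. For $u_1,u_2\ge0$, a direct computation gives

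$$\begin{aligned}I_0\Big(\sqrt{u_1^2+u_2^2}\Big)=I_0(u_1)+I_0(u_2)&-\frac12\int\frac{|u_1\nabla u_2-u_2\nabla u_1|^2}{u_1^2+u_2^2}\\&-\frac1q\int\big[(u_1^2+u_2^2)^{q/2}-u_1^q-u_2^q\big].\end{aligned} \tag{19}$$

Both integrands are nonnegative. Take $u_i=s_i\psi(\cdot-y_i)$, with $s_i\ge0$ and $L=|y_1-y_2|\le R/4$. We claim that, for large $R$,

$$I_0\Big(\sqrt{u_1^2+u_2^2}\Big)\le2b_R-c_1(1+L)^{2-n},\qquad c_1=c_1(n)>0. \tag{20}$$

If some $s_i\notin[\frac12,2]$, then $I_0(u_i)\le b_R-c$, and (20) follows. So assume $s_1,s_2\in[\frac12,2]$. If $L\le1$, the last integral in (19) is bounded below by a positive constant.

If $L>1$, let $e=(y_2-y_1)/L$, and consider the ball of radius $L/8$ centered at $\frac12(y_1+y_2)$. On this ball $u_1$ and $u_2$ are comparable to $L^{2-n}$, while $-\partial_eu_1$ and $\partial_eu_2$ are positive and comparable to $L^{1-n}$. So the first integrand in (19) is at least $cL^{2-2n}$ there, and its integral is at least $cL^{2-n}$. This proves (20).

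Now fix $\tau\le\frac14$ with $c_1(2\tau)^{2-n}>4bC_1$. Partition $K$ into $k_1$ sets of diameter at most $\tau r_0$, and let $k_0=2k_1$. From any $k_0$ points of $K$ we can extract at least $(k_0-k_1)/2=k_0/4$ disjoint pairs, each contained in one set of the partition.

After the dilation by $R/r_0$, each such pair satisfies $L\le\tau R$, and $1+L\le2\tau R$ for large $R$. We apply (20) to these pairs. We then combine the pairs and the remaining points by (19), dropping the two integrals. This gives

$$bJ(\Psi)\le k_0b_R-\frac{k_0}4c_1(2\tau R)^{2-n}\le k_0b+k_0R^{2-n}\Big(bC_1-\frac{c_1}4(2\tau)^{2-n}\Big)<k_0b .\qquad∎$$
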